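\documentclass[aps,pra,10pt,onecolumn,letterpaper]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\err}{err}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\SFD}{S_{\mathrm{FD}}}
\allowdisplaybreaks

\begin{document}

\title{Fermi--Dirac machines from few copies: Nearly optimal sample complexity\\ for quantum hypothesis testing and semidefinite optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many decision problems in quantum information ask for a binary measurement that minimizes a linear cost under $c$ linear constraints. Liu and Wilde showed that Fermi--Dirac thermal measurements solve such problems when the data are linear combinations of unknown states available as copies, at a price polynomial in the Hilbert-space dimension $d$. We determine the number of copies that this task requires, up to a factor logarithmic in $c$. Suppose that the states lie in an unknown subspace of dimension $k\leq d$ and that the optimal Lagrange multipliers are bounded. Then $O((k^{2}\ln^{1/3}c+c\ln c)/\varepsilon^{2})$ copies in total suffice to learn a reusable measurement with error $\varepsilon$, and every protocol needs $\Omega((k^{2}+c)/\varepsilon^{2})$ copies. The best bound available before, from dimension reduction and tomography, scales as the product $ck^{2}/\varepsilon^{2}$. Our algorithm assumes no spectral gap, and its number of iterations is independent of $d$ and $k$. We also show that a thermal measurement of a sum of swap operators comes within $\varepsilon$ of the Helstrom--Holevo error using $\lceil r^{2}/2\varepsilon^{2}\rceil$ copies, where $r$ is only the rank of the weighted difference of the two states. This count is optimal up to a constant, and it is stable when the rank is only approximately $r$.
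\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A yes-or-no decision about a quantum system is described by an operator $0\leq M\leq I$, and the probability of each kind of error is affine in $M$. Designing a good decision rule is therefore a semidefinite program. The oldest example is the discrimination of two equally likely states $\rho$ and $\sigma$, for which the best $M$ projects onto the negative eigenspace of $\sigma-\rho$~\cite{Helstrom,Holevo}. A richer example asks for a test that accepts each of $\rho_{1},\ldots,\rho_{c}$ with a prescribed probability and accepts $\sigma$ as rarely as possible. Both are instances of the measurement optimization problem
\begin{equation}
E\coloneqq\min_{0\leq M\leq I}\left\{ \Tr[HM]:\Tr[Q_{i}M]\geq q_{i}\ \text{for }i=1,\ldots,c\right\} .\label{eq:problem}
\end{equation}

Building on work of Lindsey~\cite{Lindsey}, Liu and Wilde~\cite{LW} proposed solving~\eqref{eq:problem} with Fermi--Dirac thermal measurements $(e^{(H-\mu\cdot Q)/T}+I)^{-1}$ whose chemical potentials $\mu$ are trained by gradient ascent. They call this model a Fermi--Dirac machine. Their quantum algorithms apply when $H$ and the $Q_{i}$ are linear combinations of $d$-dimensional states of which only copies are available. To reach error $\varepsilon$, they take $T$ of order $\varepsilon/d$. With norms of coefficients and multipliers suppressed, their bounds then call for $O(cd/\varepsilon^{2})$ gradient steps even with exact gradients. Each step performs the thermal measurement at least $c$ times, and each performance consumes $O(d^{2}/\varepsilon^{3})$ copies through density matrix exponentiation~\cite{LMR}.

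They obtain better bounds when $H-\mu\cdot Q$ has a kernel of small dimension $d_{0}$ and all other eigenvalues have modulus at least $\Delta$. In the sample model, however, this condition cannot remove the dimension. A combination of states whose coefficients have absolute sum $w$ has trace norm at most $w$, so the condition forces $d\leq d_{0}+w/\Delta$.

Recent progress in quantum learning gives a stronger baseline. If all states lie in an unknown subspace of dimension $k$, the random dimension reduction of Lowe and Tan~\cite{LT} (see also~\cite{YSM}) maps a batch of copies into $\mathbb{C}^{k}$. Optimal tomography~\cite{PSTW} of every operator then solves~\eqref{eq:problem} with
\begin{equation}
O\!\left(c\,(k^{2}+\ln c)/\varepsilon^{2}\right)\label{eq:baseline}
\end{equation}
copies. We know of no better bound for the general problem.

More is known for two states if one wants only the optimal \emph{value}. After a sequence of works including~\cite{WZ,LT}, the sample complexity of trace distance estimation was settled by Chen, Gao, and Wang~\cite{CGW}, matching a lower bound of Wang~\cite{Wang}. Patel~\cite{Patel} obtained nearly optimal query bounds for two-state decision values when purifying circuits are available. The task of \emph{performing} a good measurement from copies has been studied as programmable discrimination or quantum classification, with sharp results for pure states and qubits~\cite{BH,GK,FMG}, an implementation by density matrix exponentiation~\cite{Lloyd}, and a comparison of entangled and single-copy learning rules~\cite{DM}. These results leave open how many copies the general problem requires, and in particular whether each constraint must be paid for with its own tomography.

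\subsection{Approach}

We show that the costs of dimension and of constraints essentially add. The model for this statement is classical multi-distribution learning, in which additive bounds come from letting a learner play against an adversary who reweights the constraints~\cite{BHPQ,HJZ,Zhang,Peng}. We borrow this structure, most directly from Haghtalab, Jordan, and Zhao~\cite{HJZ}.

Two obstacles are specific to quantum data. First, the classical learner updates after every sample, whereas copies must be measured jointly in large batches for tomography to be economical~\cite{CLL}. We can therefore afford only a number of rounds that is independent of the dimension. The usual online analysis needs a number of rounds proportional to the dimension, however accurate the gradient estimates are. We avoid this by letting the measurement move second. In round $t$ we estimate the current Hamiltonian $A_{t}=H-\mu_{t}\cdot Q$ by a matrix $\hat{A}_{t}$, and only then form
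\begin{equation}
M_{t}=\left(e^{(\hat{A}_{1}+\cdots+\hat{A}_{t})/T}+I\right)^{-1}.
\end{equation}
The error of this rule depends on the variance of the estimates and not on their size. The temperature serves only to keep $M_{t}$ from fitting the noise, and it no longer restricts the step size for $\mu_{t}$.

Second, the algorithm chooses which state to request after seeing earlier outcomes, whereas the dimension reduction of~\cite{LT} acts on a batch fixed in advance. We prove that it can be carried out exactly, one system at a time, with a quantum memory.

\subsection{Summary of contributions}

Write $L\coloneqq\ln(c+3)$, and let $\Lambda-1$ bound the $\ell_{1}$ norm of an optimal multiplier.
\begin{itemize}
\item We solve~\eqref{eq:problem} to error $\varepsilon$ with $O(\Lambda^{2}(k^{2}L^{1/3}+(c+1)L)/\varepsilon^{2})$ copies and $O(\Lambda^{2}L/\varepsilon^{2})$ iterations (Theorem~\ref{thm:main}). We obtain an estimate of $E$ and a measurement that can be reused without further copies. For $c=k^{2}$ and fixed $\Lambda$, the count drops from order $k^{4}/\varepsilon^{2}$ in~\eqref{eq:baseline} to order $k^{2}\ln k/\varepsilon^{2}$.

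\item We prove that $\Omega((k^{2}+c)/\varepsilon^{2})$ copies are needed to perform a nearly optimal measurement even once, with arbitrary quantum memory (Theorem~\ref{thm:lower}). For fixed $\Lambda$, our algorithm is thus optimal up to a factor $O(L)$, and up to a constant when $c$ is bounded.

\item We replace density matrix exponentiation by a single thermal measurement of a swap Hamiltonian (Theorem~\ref{thm:swap}). For a Hamiltonian of rank $r$, this lowers the copies per use from $O(d^{2}/\varepsilon^{3})$ to the optimal $O(r^{2}/\varepsilon^{2})$. Unlike dimension reduction, it allows states of full rank and Hamiltonians of approximately low rank.

\item We give a condition for computational efficiency that can hold in exponentially large dimension: it suffices that some nearly optimal measurement operator has small trace (Corollary~\ref{cor:efficient}).
\end{itemize}

\subsection{Paper organization}

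Section~\ref{sec:prelim} fixes notation and recalls two known results. Section~\ref{sec:general} presents the learning algorithm and the lower bounds. Section~\ref{sec:swap} develops the swap-Hamiltonian measurement, and Section~\ref{sec:app} specializes the results to hypothesis testing. Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in the appendices.

\section{Notation and preliminaries}
\label{sec:prelim}

We write $[c]\coloneqq\{1,\ldots,c\}$ and let $\mathcal{M}_{d}$ be the set of $d\times d$ matrices with $0\leq M\leq I$. For matrices, $\Vert\cdot\Vert_{1}$ and $\Vert\cdot\Vert_{2}$ are the trace and Hilbert--Schmidt norms. The swap operator is $F$. For Hermitian $B$, $T>0$, and $M\in\mathcal{M}_{d}$, set
\begin{equation}
M_{T}(B)\coloneqq(e^{B/T}+I)^{-1},\qquad\SFD(M)\coloneqq-\Tr[M\ln M]-\Tr[(I-M)\ln(I-M)].
\end{equation}
The entropy satisfies $0\leq\SFD(M)\leq d\ln2$, with the maximum at $M=I/2$.

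\begin{lem}[\cite{Lindsey,LW}]
\label{lem:FD}
The minimum of $\Tr[BM]-T\SFD(M)$ over $\mathcal{M}_{d}$ is attained at $M=M_{T}(B)$.
\end{lem}

\begin{lem}[\cite{PSW,PSTW}]
\label{lem:tomo}
For all $b,k\in\mathbb{N}$, there is a measurement on $b$ copies of an unknown $k$-dimensional state $\omega$ whose outcome is a Hermitian matrix $\hat{\omega}$ with
\begin{equation}
\Ex\,\hat{\omega}=\omega,\qquad\Ex\Vert\hat{\omega}-\omega\Vert_{2}^{2}\leq\frac{2k}{b}+\frac{2k^{2}}{b^{3/2}}.
\end{equation}
\end{lem}

\begin{proof}
The estimators of~\cite[Theorem~1.4]{PSW} and~\cite{PSTW} are unbiased and satisfy
\begin{equation}
\Ex[\hat{\omega}\otimes\hat{\omega}]=\frac{b-1}{b}\,\omega\otimes\omega+\frac{1}{b}(\omega\otimes I+I\otimes\omega)F+\frac{\bar{\ell}}{b^{2}}F-\Theta,
\end{equation}
where $\bar{\ell}\leq2\sqrt{b}$ and $\Theta$ is a nonnegative combination of matrices $X\otimes X$ with $X$ Hermitian. Multiply by $F$, take the trace, and use $\Tr[F(X\otimes X)]=\Tr[X^{2}]\geq0$.
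\end{proof}

\section{General measurement optimization from copies}
\label{sec:general}

\subsection{Problem and access model}

We use the access model of~\cite[Section~IV]{LW}. With $Q_{0}\coloneqq H$, let
\begin{equation}
Q_{i}=\sum_{x}\alpha_{i,x}\sigma_{x},\qquad i\in\{0,\ldots,c\},
\end{equation}
where the real coefficients are known and the $d$-dimensional states $\sigma_{x}$ are unknown. An algorithm may name a label $x$, chosen in light of all earlier outcomes, and receive one copy of $\sigma_{x}$. We count the total number of copies.

By rescaling, we take $\sum_{x}|\alpha_{i,x}|\leq1$ for every $i$. We may then take $|q_{i}|\leq1$, since otherwise the constraint is vacuous or infeasible. An equality constraint is a pair of inequalities, and a program with $0\leq M\leq RI$ reduces to~\eqref{eq:problem} by rescaling $M$. Thus all the formulations in~\cite[Section~III]{LW} are covered.

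Let $u_{i}(M)\coloneqq q_{i}-\Tr[Q_{i}M]$ for $i\in[c]$, let $u_{0}(M)\coloneqq0$, and let $u_{\max}(M)\coloneqq\max_{0\leq i\leq c}u_{i}(M)$ be the largest violation. As in~\cite{LW}, the complexity depends on the size of an optimal multiplier.

\begin{assumption}
\label{assu:dual}
Problem~\eqref{eq:problem} is feasible, and we know a number $\Lambda\geq1$ such that some $\mu^{\star}\in\mathbb{R}_{+}^{c}$ with $\sum_{i}\mu_{i}^{\star}\leq\Lambda-1$ is dual optimal. That is,
\begin{equation}
\Tr[HM]+\sum_{i\in[c]}\mu_{i}^{\star}u_{i}(M)\geq E\qquad\forall M\in\mathcal{M}_{d}.\label{eq:dual}
\end{equation}
\end{assumption}

We judge a measurement by the convex function
\begin{equation}
\err(M)\coloneqq\Tr[HM]-E+\Lambda\,u_{\max}(M).
\end{equation}
It vanishes at an optimal measurement, and~\eqref{eq:dual} gives $\err(M)\geq u_{\max}(M)\geq0$. Hence
\begin{equation}
\err(M)\leq\varepsilon\quad\Longrightarrow\quad\Tr[HM]\leq E+\varepsilon\ \text{ and }\ \Tr[Q_{i}M]\geq q_{i}-\varepsilon\ \ \forall i\in[c].\label{eq:meaning}
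\end{equation}

\subsection{Multiplicative updates for the chemical potentials}

The outer loop is the multiplicative weights method~\cite{FS,AHK} with sampled feedback, as in~\cite{HJZ}. It uses at most one copy per constraint in each round. We leave the choice of measurement open for now.

\begin{alg}
\label{alg:outer}
Fix $K\in\mathbb{N}$ and $\eta\coloneqq\sqrt{L/2K}$. For $t=1,\ldots,K$:
\begin{enumerate}
\item Form the probability vector $y_{t,i}\propto\exp(\eta\sum_{s<t}\hat{u}_{s,i})$ on $\{0,\ldots,c\}$. Set $\mu_{t}\coloneqq\Lambda(y_{t,1},\ldots,y_{t,c})$ and $A_{t}\coloneqq H-\sum_{i\in[c]}\mu_{t,i}Q_{i}$.
\item Choose a measurement operator $M_{t}$.
\item For each $i\in\{0,\ldots,c\}$, select the label $x$ with probability $|\alpha_{i,x}|$, and no label with the remaining probability. Measure a fresh copy of the selected state with $(M_{t},I-M_{t})$. Set $z_{t,i}\coloneqq\sgn(\alpha_{i,x})$ if the first outcome occurs, and $z_{t,i}\coloneqq0$ in all other cases.
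\item Set $\hat{u}_{t,0}\coloneqq0$ and $\hat{u}_{t,i}\coloneqq q_{i}-z_{t,i}$ for $i\in[c]$.
\end{enumerate}
Output $\bar{M}\coloneqq\frac{1}{K}\sum_{t}M_{t}$ and $\hat{E}\coloneqq\frac{1}{K}\left(\sum_{t}z_{t,0}+\Lambda\max_{0\leq i\leq c}\sum_{t}\hat{u}_{t,i}\right)$.
\end{alg}

To perform $\bar{M}$, one draws $t$ uniformly and performs $M_{t}$.

\begin{prop}
\label{prop:outer}
For every rule in Step~2 and every fixed measurement operator $M'$,
\begin{align}
\Ex\err(\bar{M}) & \leq\err(M')+\frac{1}{K}\,\Ex\sum_{t=1}^{K}\Tr[A_{t}(M_{t}-M')]+3\Lambda\sqrt{\frac{2L}{K}},\label{eq:outer}\\
\Ex|\hat{E}-E| & \leq\Ex\err(\bar{M})+3\Lambda\sqrt{\frac{L}{K}}.\label{eq:value}
\end{align}
\end{prop}

\begin{proof}
See Appendix~\ref{app:outer}.
\end{proof}

\subsection{Fermi--Dirac thermal measurements of noisy Hamiltonians}

It remains to control the middle term of~\eqref{eq:outer} without knowing $A_{t}$. The next proposition combines the ``be the leader'' inequality of online learning~\cite{KV} with the Lipschitz continuity of the Fermi--Dirac function. The norms of the $A_{t}$ do not appear in it.

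\begin{prop}
\label{prop:noisy}
Let $A_{t}$ and $\hat{A}_{t}$, for $t\in[K]$, be square-integrable random Hermitian $k\times k$ matrices. Suppose that the history before round $t$ determines $A_{t}$ and $\hat{A}_{1},\ldots,\hat{A}_{t-1}$. Suppose also that, conditioned on this history, $\Ex\hat{A}_{t}=A_{t}$ and $\Ex\Vert\hat{A}_{t}-A_{t}\Vert_{2}^{2}\leq V$. Set
\begin{equation}
M_{t}\coloneqq M_{T}(\hat{A}_{1}+\cdots+\hat{A}_{t}).\label{eq:response}
\end{equation}
Then, for every fixed $M'\in\mathcal{M}_{k}$,
\begin{equation}
\Ex\sum_{t=1}^{K}\Tr[A_{t}(M_{t}-M')]\leq Tk\ln2+\frac{KV}{4T}.
\end{equation}
\end{prop}

\begin{proof}
See Appendix~\ref{app:noisy}.
\end{proof}

This suggests the following rule for states of dimension $k$.

\begin{alg}[Step~2 of Algorithm~\ref{alg:outer}]
\label{alg:response}
Set $b\coloneqq\lceil k^{2}/L^{2/3}\rceil$ and $T\coloneqq2\Lambda\sqrt{KL}/k$.
\begin{enumerate}
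\item Separate the positive and negative coefficients of $A_{t}$, so that $A_{t}=w_{+}\omega_{+}-w_{-}\omega_{-}$, where $w_{\pm}\geq0$ and $\omega_{\pm}$ are mixtures of the $\sigma_{x}$ with known weights. A term with $w_{\pm}=0$ is omitted.
\item Prepare $b$ copies of each of $\omega_{+}$ and $\omega_{-}$ by drawing labels independently. Apply Lemma~\ref{lem:tomo} to each batch.
\item Set $\hat{A}_{t}\coloneqq w_{+}\hat{\omega}_{+}-w_{-}\hat{\omega}_{-}$, and define $M_{t}$ by~\eqref{eq:response}.
\end{enumerate}
\end{alg}

The batch size does not depend on $\varepsilon$. No single Hamiltonian needs to be learned accurately.

\subsection{Sequential dimension reduction}

We next replace $d$ by the dimension of the joint support. The batch version of the following statement is due to Lowe and Tan~\cite{LT} and Yoshida, Soeda, and Murao~\cite{YSM}. Our addition is that it holds for adaptively chosen inputs arriving one at a time. The proof adapts the argument of Eggeling, Schlingemann, and Werner~\cite{ESW} that a causal channel can be realized with a memory.

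\begin{prop}
\label{prop:stream}
Let $k\leq d$. There is a process with quantum memory, depending only on $k$ and $d$, that immediately returns a $k$-dimensional system for each $d$-dimensional system it receives and that has the following property.

Let $J\colon\mathbb{C}^{k}\to\mathbb{C}^{d}$ be any isometry. Consider a user who repeatedly chooses a label, has the corresponding state fed to the process, and operates arbitrarily on the systems returned so far. Suppose that all of these states are supported on the range of $J$. Then the user's classical record is distributed exactly as if a Haar-random $k\times k$ unitary $U$ were drawn once and each input $\sigma$ were returned as $UJ^{\dag}\sigma JU^{\dag}$.
\end{prop}

\begin{proof}
See Appendix~\ref{app:stream}.
\end{proof}

\subsection{Upper bound on the sample complexity}

We can now state the main result.

\begin{thm}
\label{thm:main}
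Let Assumption~\ref{assu:dual} hold, and let $\varepsilon\in(0,1]$. Suppose that all $\sigma_{x}$ are supported on an unknown subspace $\mathcal{V}\subseteq\mathbb{C}^{d}$ of known dimension $k$. Run Algorithms~\ref{alg:outer} and~\ref{alg:response} with $K=\lceil64\Lambda^{2}L/\varepsilon^{2}\rceil$. If $k<d$, pass every system through the process of Proposition~\ref{prop:stream}. Then the number of copies used is at most
\begin{equation}
K(2b+c+1)=O\!\left(\frac{\Lambda^{2}\left(k^{2}L^{1/3}+(c+1)L\right)}{\varepsilon^{2}}\right),\label{eq:main}
\end{equation}
and $\Ex|\hat{E}-E|\leq2\varepsilon$. Moreover, there is a random operator $M\in\mathcal{M}_{d}$ with
\begin{equation}
\Ex\err(M)\leq\varepsilon
\end{equation}
such that the trained device, applied to any number of further states supported on $\mathcal{V}$, produces the same statistics as measuring each of them with $(M,I-M)$. If $k=d$, the algorithm outputs a classical description of $M$.
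\end{thm}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Since $\err\geq0$, Markov's inequality gives~\eqref{eq:meaning} with any constant success probability below one, at a constant-factor cost.

\begin{rem}
If the data are $c+1$ states of rank at most $r$, low-rank tomography improves~\eqref{eq:baseline} to $O(c(kr+\ln c)/\varepsilon^{2})$. One can then take $k\leq(c+1)r$. For fixed $\Lambda$, the bound~\eqref{eq:main} therefore never exceeds this improved baseline by more than a factor $O(L^{1/3})$. It is smaller by a factor of order $\min\{cr/k,\,kr\}$, up to logarithms.
\end{rem}

\subsection{Lower bounds on the sample complexity}

Our lower bounds apply to an easier task than the one solved above. An \emph{$N$-copy protocol} receives one test system at the outset and requests at most $N$ copies adaptively. It may perform any joint operations, and it finally accepts or rejects. For a fixed instance, the acceptance probability is linear in the test state, so it defines an operator $M_{\mathrm{eff}}\in\mathcal{M}_{d}$. The device in Theorem~\ref{thm:main} is such a protocol with $M_{\mathrm{eff}}=\Ex M$ on $\mathcal{V}$, and convexity gives $\err(M_{\mathrm{eff}})\leq\varepsilon$.

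\begin{thm}
\label{thm:lower}
Let $0<\varepsilon\leq1/48$.
\begin{enumerate}
\item Let $k$ be even. If an $N$-copy protocol achieves $\Tr[HM_{\mathrm{eff}}]\leq E+\varepsilon$ for every unconstrained instance $H=(\sigma-\rho)/2$ with $\sigma=I/k$ and $\rho$ a state on $\mathbb{C}^{k}$, then $N\geq k^{2}/(1024\,\varepsilon^{2})$.
\item Let $c\geq2$. Consider the instances with $H=\sigma$, $Q_{i}=\rho_{i}$, and $q_{i}=3/4$, for states on $\mathbb{C}^{3}$, that satisfy Assumption~\ref{assu:dual} with $\Lambda=3$. If an $N$-copy protocol achieves the conclusion of~\eqref{eq:meaning} for $M_{\mathrm{eff}}$ on all of them, then $N\geq c/(5184\,\varepsilon^{2})$.
\end{enumerate}
Consequently, for $k\geq3$, $c\geq2$, and $\Lambda\geq3$, the task in Theorem~\ref{thm:main} requires $\Omega((k^{2}+c)/\varepsilon^{2})$ copies.
\end{thm}

\begin{proof}
See Appendix~\ref{app:lower} for the two bounds. The last statement follows by embedding the instances in dimension $k$ and padding the first family with vacuous constraints.
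\end{proof}

\begin{rem}
The trace distance can be estimated with $O(k^{2}/(\varepsilon^{2}\ln^{2}k))$ copies~\cite{CGW}. Part~1 thus shows that performing the Helstrom--Holevo measurement once is asymptotically harder than estimating its error probability. Our optimality claims concern the measurement, and not the estimate $\hat{E}$ alone.
\end{rem}

\section{Quantum algorithms based on a swap Hamiltonian}
\label{sec:swap}

Theorem~\ref{thm:main} removes $d$ only if the states have an exact common support of low dimension. This section gives a method that needs no such promise.

\subsection{Quantum algorithm for performing a nearly optimal measurement}

Let $A=\sum_{x}\alpha_{x}\sigma_{x}$, with $w\coloneqq\sum_{x}|\alpha_{x}|>0$. The algorithm in~\cite[Section~IV\,A]{LW} approximates $M_{T}(A)$ on every input state. Optimization requires less, namely a measurement $M$ for which $\Tr[AM]$ is nearly minimal. We obtain one by coupling the test system to all copies at once.

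\begin{alg}
\label{alg:swap}
Fix $n\in\mathbb{N}$, $T>0$, and a shift $\tau\geq0$. Place the test system in register $0$.
\begin{enumerate}
\item Draw $x_{1},\ldots,x_{n}$ independently with probabilities $|\alpha_{x}|/w$, and place $\sigma_{x_{j}}$ in register $j$.
\item With $F_{0j}$ the swap of registers $0$ and $j$, let $G\coloneqq\frac{w}{n}\sum_{j=1}^{n}\sgn(\alpha_{x_{j}})F_{0j}$.
\item Perform the thermal measurement $(M_{T}(G+\tau I),I-M_{T}(G+\tau I))$, and accept on the first outcome.
\end{enumerate}
\end{alg}

The Hamiltonian $G$ is a signed version of a Jucys--Murphy element~\cite{OV}. It is known explicitly, so the qumode circuit of~\cite[Section~IV\,A]{LW} carries out Step~3 with no further copies.

\begin{thm}
\label{thm:swap}
Let $\widetilde{M}\in\mathcal{M}_{d}$ be the acceptance operator that Algorithm~\ref{alg:swap} induces on the test system. Let $\lambda_{1},\ldots,\lambda_{d}$ be the eigenvalues of $A$ in order of decreasing modulus, and set $\kappa\coloneqq\sqrt{w^{2}/n+\pi^{2}T^{2}/3}$.
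\begin{enumerate}
\item If $\tau=0$, then for every $r\in[d]$,
\begin{equation}
\Tr[A\widetilde{M}]-\min_{M\in\mathcal{M}_{d}}\Tr[AM]\leq\sum_{a=1}^{d}\frac{|\lambda_{a}|\,\kappa^{2}}{\kappa^{2}+\lambda_{a}^{2}}\leq\frac{r\kappa}{2}+\sum_{a>r}|\lambda_{a}|.\label{eq:swap1}
\end{equation}
\item If $\tau>0$, then for every $M'\in\mathcal{M}_{d}$,
\begin{equation}
\Tr[A(\widetilde{M}-M')]\leq2\tau\Tr[M']+\frac{w\kappa^{2}}{\tau^{2}}.\label{eq:swap2}
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:swap}.
\end{proof}

Neither the dimension of the kernel of $A$ nor the ranks of the $\sigma_{x}$ enter these bounds. Using finitely many copies acts like an additional temperature of order $w/\sqrt{n}$.

\subsection{Discussion on computational complexity}

Step~3 of Algorithm~\ref{alg:swap} is also efficient on qubits. The operator $G+\tau I$ is a linear combination of $n+1$ unitaries with total weight $w+\tau$. Quantum singular value transformation~\cite{GSLW} gives an approximate block encoding of $-\tanh((G+\tau I)/2T)=2M_{T}(G+\tau I)-I$, and a Hadamard test then performs the measurement. For implementation error $\delta$, the gate count is polynomial in $n$, $(w+\tau)/T$, $\ln d$, and $\ln(1/\delta)$.

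\begin{cor}
\label{cor:efficient}
Let Assumption~\ref{assu:dual} hold, and let $\varepsilon\in(0,1]$ and $R\geq1$. Suppose that some $M'\in\mathcal{M}_{d}$ has $\err(M')\leq\varepsilon$ and $\Tr[M']\leq R$. Then a measurement $\bar{M}$ with $\Ex\err(\bar{M})\leq4\varepsilon$ can be learned, and performed on any state, with a number of copies and gates polynomial in $R$, $c$, $\Lambda$, $1/\varepsilon$, and $\ln d$. Here drawing a label counts as one operation.
\end{cor}

\begin{proof}
Take $K$ as in Theorem~\ref{thm:main}. In Algorithm~\ref{alg:outer}, let $M_{t}$ be the operator $\widetilde{M}$ for $A=A_{t}$, with fresh copies for each use. Choose $\tau=\varepsilon/2R$, $n=\lceil64\Lambda^{3}R^{2}/\varepsilon^{3}\rceil$, and $T=\Lambda/\sqrt{n}$. Since $w\leq1+\Lambda\leq2\Lambda$, we have $\kappa^{2}\leq8\Lambda^{2}/n$, so the right-hand side of~\eqref{eq:swap2} is at most $2\varepsilon$. The last term of~\eqref{eq:outer} is at most $3\sqrt{2}\,\varepsilon/8<0.54\,\varepsilon$. This leaves room for an implementation error $\delta$ of order $\varepsilon/\Lambda$ in each $M_{t}$.
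\end{proof}

The output is the classical list $\mu_{1},\ldots,\mu_{K}$. We do not claim that the polynomial in this corollary is optimal.

\section{Application to quantum hypothesis testing}
\label{sec:app}

\subsection{Symmetric binary quantum hypothesis testing}

Let $\rho$ and $\sigma$ have prior probabilities $p$ and $1-p$. The test $M$ errs with probability $p+\Tr[HM]$, where $H=(1-p)\sigma-p\rho$. Let $\lambda_{a}$ be the eigenvalues of $H$ in order of decreasing modulus.

\begin{cor}
For $r\in[d]$ and $\varepsilon>0$, run Algorithm~\ref{alg:swap} with $A=H$, $\tau=0$, $n=\lceil r^{2}/2\varepsilon^{2}\rceil$, and $T=1/(2\sqrt{n})$. Its error probability exceeds the minimum by at most $\varepsilon+\sum_{a>r}|\lambda_{a}|$. Conversely, for $p=1/2$, even $r$, and $\varepsilon\leq1/48$, every protocol with excess error at most $\varepsilon$ on all instances with $\operatorname{rank}H\leq r$ uses at least $r^{2}/(1024\,\varepsilon^{2})$ copies.
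\end{cor}

\begin{proof}
Here $w=1$ and $\kappa^{2}\leq2/n$, so $r\kappa/2\leq\varepsilon$. Apply~\eqref{eq:swap1} and Part~1 of Theorem~\ref{thm:lower}.
\end{proof}

For example, take two equally likely pure states sent through the same depolarizing channel. Both outputs have full rank, so dimension reduction gives nothing. Yet $H$ has rank at most two, and $\lceil2/\varepsilon^{2}\rceil$ copies suffice in every dimension.

\subsection{Asymmetric quantum hypothesis testing with composite null hypothesis}

For states $\rho_{1},\ldots,\rho_{c},\sigma$ and a level $\gamma\in(0,1)$, consider
\begin{equation}
\beta\coloneqq\min_{M\in\mathcal{M}_{d}}\left\{ \Tr[\sigma M]:\Tr[\rho_{i}M]\geq1-\gamma\ \ \forall i\in[c]\right\} .
\end{equation}
Here Assumption~\ref{assu:dual} holds automatically. By Slater's condition an optimal $\mu^{\star}$ exists. Substituting $M=I$ into~\eqref{eq:dual} gives $1-\gamma\sum_{i}\mu_{i}^{\star}\geq\beta\geq0$, so we may take $\Lambda=1+1/\gamma$.

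\begin{cor}
Suppose that the states are supported on a common subspace of dimension $k$. A test with all type~I errors at most $\gamma+\varepsilon$ and type~II error at most $\beta+\varepsilon$ can be performed with $O((k^{2}L^{1/3}+cL)/(\gamma^{2}\varepsilon^{2}))$ copies in total. For $\gamma=1/4$, $k\geq3$, $c\geq2$, and $\varepsilon\leq1/48$, every protocol needs $\Omega((k^{2}+c)/\varepsilon^{2})$ copies.
\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. The term $c/\varepsilon^{2}$ is Part~2 of Theorem~\ref{thm:lower}, and the term $k^{2}/\varepsilon^{2}$ is proved at the end of Appendix~\ref{app:lower1}.
\end{proof}

Thus, up to logarithms, a test for $k^{2}$ null hypotheses costs no more copies in the worst case than a test for one.

\section{Conclusion}
\label{sec:conclusion}

For bounded multipliers, measurement optimization from copies has sample complexity $(k^{2}+c)/\varepsilon^{2}$, up to a factor logarithmic in $c$. This rate is attained by a mixture of Fermi--Dirac thermal measurements whose temperature is matched to the noise of tomography. Without constraints, a thermal measurement of a swap Hamiltonian attains the optimal rate up to a constant and depends only on the spectrum of the cost operator.

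Several questions remain. We have not determined the exact logarithmic dependence on $c$ or the optimal dependence on $\Lambda$. We have not bounded the gate complexity of the process in Proposition~\ref{prop:stream}, whose memory must stay coherent for as long as the device is in use. Finally, it would be useful to combine the two methods and obtain the additive bound of Theorem~\ref{thm:main} when the states are only close to a common low-dimensional subspace.

\appendix

\section{Analysis of the learning algorithm}

\subsection{Proof of Proposition~\ref{prop:outer} (multiplicative updates)}
\label{app:outer}

Let $W_{t}\coloneqq\sum_{i=0}^{c}\exp(\eta\sum_{s\leq t}\hat{u}_{s,i})$. Since $\hat{u}_{t,i}\in[-2,2]$, Hoeffding's lemma gives
\begin{equation}
\ln\frac{W_{t}}{W_{t-1}}=\ln\sum_{i}y_{t,i}e^{\eta\hat{u}_{t,i}}\leq\eta\,y_{t}\cdot\hat{u}_{t}+2\eta^{2}.
\end{equation}
Sum over $t$, and use $\ln W_{0}\leq L$ and $\ln W_{K}\geq\eta\max_{i}\sum_{t}\hat{u}_{t,i}$. This yields
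\begin{equation}
\max_{i}\sum_{t}\hat{u}_{t,i}\leq\sum_{t}y_{t}\cdot\hat{u}_{t}+\frac{L}{\eta}+2\eta K=\sum_{t}y_{t}\cdot\hat{u}_{t}+2\sqrt{2KL}.\label{eq:hedge}
\end{equation}

Conditioned on everything before Step~3 of round $t$, the variable $z_{t,i}\in[-1,1]$ has mean $\Tr[Q_{i}M_{t}]$. Hence $D_{i}\coloneqq\sum_{t}(z_{t,i}-\Tr[Q_{i}M_{t}])$ is a sum of martingale differences. It satisfies $\Ex D_{i}^{2}\leq K$ and, by Hoeffding's lemma, $\Ex e^{\theta D_{i}}\leq e^{K\theta^{2}/2}$ for all real $\theta$. The expected maximum of $m$ variables obeying the latter bound is at most $\sqrt{2K\ln m}$. Therefore
\begin{equation}
\Ex\max\{0,D_{1},\ldots,D_{c}\}\leq\sqrt{2KL},\qquad\Ex\max\{0,|D_{1}|,\ldots,|D_{c}|\}\leq\sqrt{2K\ln(2c+1)}\leq2\sqrt{KL}.\label{eq:max}
\end{equation}

For $i\in[c]$ we have $Ku_{i}(\bar{M})=\sum_{t}\hat{u}_{t,i}+D_{i}$. Also $\Ex[y_{t}\cdot\hat{u}_{t}]=\Ex[y_{t}\cdot u(M_{t})]$, where $u=(u_{0},\ldots,u_{c})$. Combining these facts with~\eqref{eq:hedge} and~\eqref{eq:max} gives
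\begin{equation}
K\left(E+\Ex\err(\bar{M})\right)\leq\Ex\sum_{t}\left(\Tr[HM_{t}]+\Lambda\,y_{t}\cdot u(M_{t})\right)+3\Lambda\sqrt{2KL}.
\end{equation}
For every $M$ we have $\Tr[HM]+\Lambda\,y_{t}\cdot u(M)=\Tr[A_{t}M]+\mu_{t}\cdot q$. At $M=M'$ this is at most $E+\err(M')$. So the $t$th summand is at most $E+\err(M')+\Tr[A_{t}(M_{t}-M')]$, which proves~\eqref{eq:outer}.

Finally, $|\hat{E}-E-\err(\bar{M})|\leq(|D_{0}|+\Lambda\max\{0,|D_{1}|,\ldots,|D_{c}|\})/K$. Its expectation is at most $(\sqrt{K}+2\Lambda\sqrt{KL})/K\leq3\Lambda\sqrt{L/K}$, because $\Lambda,L\geq1$. Since $\err\geq0$, this proves~\eqref{eq:value}.

\subsection{Proof of Proposition~\ref{prop:noisy} (noisy Hamiltonians)}
\label{app:noisy}

Let $B_{t}\coloneqq\hat{A}_{1}+\cdots+\hat{A}_{t}$ and $\phi(B)\coloneqq\min_{M\in\mathcal{M}_{k}}\{\Tr[BM]-T\SFD(M)\}$. By Lemma~\ref{lem:FD}, $M_{t}$ attains $\phi(B_{t})$. Hence
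\begin{equation}
\phi(B_{t-1})\leq\Tr[B_{t-1}M_{t}]-T\SFD(M_{t})=\phi(B_{t})-\Tr[\hat{A}_{t}M_{t}].
\end{equation}
Sum over $t$, and use $\phi(0)=-Tk\ln2$ and $\phi(B_{K})\leq\Tr[B_{K}M']$. Taking expectations and using unbiasedness, we get
\begin{equation}
\Ex\sum_{t}\Tr[\hat{A}_{t}M_{t}]\leq\Ex\sum_{t}\Tr[A_{t}M']+Tk\ln2.\label{eq:btl}
\end{equation}

On the left we must replace $\hat{A}_{t}$ by $A_{t}$, although $M_{t}$ depends on $\hat{A}_{t}$. The function $g(x)=(e^{x/T}+1)^{-1}$ has Lipschitz constant $1/(4T)$. Let $X$ and $Y$ be Hermitian, with eigenvalues $x_{a}$ and $y_{a'}$ and orthonormal eigenvectors $|\varphi_{a}\rangle$ and $|\psi_{a'}\rangle$. Then
\begin{equation}
\Vert g(X)-g(Y)\Vert_{2}^{2}=\sum_{a,a'}|g(x_{a})-g(y_{a'})|^{2}\,|\langle\varphi_{a}|\psi_{a'}\rangle|^{2}\leq\frac{\Vert X-Y\Vert_{2}^{2}}{16T^{2}}.\label{eq:lip}
\end{equation}
The operator $M_{t}^{\circ}\coloneqq M_{T}(B_{t-1}+A_{t})$ is determined by the history, so $\Ex\Tr[(A_{t}-\hat{A}_{t})M_{t}^{\circ}]=0$. By the Cauchy--Schwarz inequality and~\eqref{eq:lip},
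\begin{equation}
\Ex\Tr[(A_{t}-\hat{A}_{t})M_{t}]=\Ex\Tr[(A_{t}-\hat{A}_{t})(M_{t}-M_{t}^{\circ})]\leq\frac{\Ex\Vert\hat{A}_{t}-A_{t}\Vert_{2}^{2}}{4T}\leq\frac{V}{4T}.
\end{equation}
Adding these $K$ inequalities to~\eqref{eq:btl} completes the proof.

\subsection{Proof of Proposition~\ref{prop:stream} (sequential dimension reduction)}
\label{app:stream}

For an element $a$ of the group algebra $\mathbb{C}\mathfrak{S}_{n}$ of the symmetric group, let $\pi_{n}^{m}(a)$ be its action on $(\mathbb{C}^{m})^{\otimes n}$. Let $e_{n}\in\mathbb{C}\mathfrak{S}_{n}$ be the central projection onto the blocks whose Young diagrams have at most $k$ rows. We use three standard facts from Schur--Weyl duality and the branching rule:
\begin{enumerate}
\item The kernel of $\pi_{n}^{k}$ is $(1-e_{n})\mathbb{C}\mathfrak{S}_{n}$.
\item The twirl $\mathcal{T}_{n}(Y)\coloneqq\int dU\,(U^{\dag})^{\otimes n}YU^{\otimes n}$ on $(\mathbb{C}^{k})^{\otimes n}$ takes values in the image of $\pi_{n}^{k}$.
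\item We have $e_{n}e_{n-1}=e_{n}$, since removing a box never adds a row.
\end{enumerate}

By the first fact, $\pi_{n}^{k}(a)\mapsto\pi_{n}^{d}(e_{n}a)$ is a well-defined $*$-homomorphism. Composing it with $\mathcal{T}_{n}$ gives a completely positive map $\Phi_{n}$ from operators on $(\mathbb{C}^{k})^{\otimes n}$ to operators on $(\mathbb{C}^{d})^{\otimes n}$. Put $\Pi_{n}\coloneqq\pi_{n}^{d}(e_{n})$. Every isometry $J$ satisfies $\pi_{n}^{d}(a)J^{\otimes n}=J^{\otimes n}\pi_{n}^{k}(a)$, and $\pi_{n}^{k}(e_{n})=I$. Therefore
\begin{equation}
\Pi_{n}J^{\otimes n}=J^{\otimes n},\qquad(J^{\dag})^{\otimes n}\Phi_{n}(Y)J^{\otimes n}=\mathcal{T}_{n}(Y).\label{eq:twirl}
\end{equation}

Now let $Y$ act on $n-1$ systems, and write $\mathcal{T}_{n-1}(Y)=\pi_{n-1}^{k}(a)$ with $a\in\mathbb{C}\mathfrak{S}_{n-1}$. Then $\mathcal{T}_{n}(Y\otimes I)=\pi_{n}^{k}(a)$. The third fact and the centrality of $e_{n}$ give $e_{n}a=e_{n}(e_{n-1}a)e_{n}$, so
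\begin{equation}
\Phi_{n}(Y\otimes I)=\Pi_{n}\left(\Phi_{n-1}(Y)\otimes I\right)\Pi_{n}.\label{eq:causal}
\end{equation}

Choose Stinespring operators $V_{n}\colon(\mathbb{C}^{d})^{\otimes n}\to(\mathbb{C}^{k})^{\otimes n}\otimes\mathcal{E}_{n}$ with $\Phi_{n}(Y)=V_{n}^{\dag}(Y\otimes I)V_{n}$, where $\mathcal{E}_{0}=\mathbb{C}$ and $V_{0}=1$. By~\eqref{eq:causal}, the operators $(V_{n-1}\otimes I)\Pi_{n}$ and $V_{n}$ dilate the same completely positive map on the first $n-1$ outputs. Their environments are $\mathcal{E}_{n-1}\otimes\mathbb{C}^{d}$ and $\mathbb{C}^{k}\otimes\mathcal{E}_{n}$, respectively. Two dilations of one map are related by a partial isometry between the environments. So there is a partial isometry $C_{n}\colon\mathcal{E}_{n-1}\otimes\mathbb{C}^{d}\to\mathbb{C}^{k}\otimes\mathcal{E}_{n}$ with $V_{n}=C_{n}(V_{n-1}\otimes I)\Pi_{n}$, where identities on the other systems are implicit. Induction and~\eqref{eq:twirl} give
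\begin{equation}
C_{n}\cdots C_{1}J^{\otimes n}=V_{n}J^{\otimes n}.\label{eq:sequential}
\end{equation}

At step $n$, the process applies to its memory and the new input a channel that has $C_{n}$ as one Kraus operator and is completed arbitrarily. This channel does not depend on $J$. The right-hand side of~\eqref{eq:sequential} is an isometry because $\mathcal{T}_{n}(I)=I$. Hence the other Kraus operators occur with probability zero on inputs supported on the range of $J$.

Finally, fix labels $x_{1},\ldots,x_{n}$ and an event concerning the user's record. The user's operations act on systems already returned, so they commute with all later steps of the process and can be postponed. The outcome ``these labels are requested and this event occurs'' is thus described by an operator $Y\geq0$ on the $n$ outputs that depends only on the user. By~\eqref{eq:sequential} and~\eqref{eq:twirl}, its probability is
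\begin{equation}
\Tr\!\Big[\Phi_{n}(Y)\bigotimes_{j=1}^{n}\sigma_{x_{j}}\Big]=\int dU\,\Tr\!\Big[Y\bigotimes_{j=1}^{n}UJ^{\dag}\sigma_{x_{j}}JU^{\dag}\Big].
\end{equation}
This is its probability when a single Haar-random $U$ is drawn in advance.

\subsection{Proof of Theorem~\ref{thm:main} (sample complexity)}
\label{app:main}

First let $k=d$. Each round uses at most $2b+c+1$ copies, which gives~\eqref{eq:main}. Since $L\geq1$, the variance bound in Lemma~\ref{lem:tomo} is at most $(2L^{2/3}+2L)/k\leq4L/k$. The two batches are independent given the history, and $w_{+}+w_{-}\leq1+\Lambda\leq2\Lambda$. So Proposition~\ref{prop:noisy} applies with $V=16\Lambda^{2}L/k$. For $T=2\Lambda\sqrt{KL}/k$, its bound equals $(2\ln2+2)\Lambda\sqrt{KL}$. Taking $M'$ optimal in~\eqref{eq:outer}, we find
\begin{equation}
\Ex\err(\bar{M})\leq\left(2\ln2+2+3\sqrt{2}\right)\Lambda\sqrt{L/K}\leq8\Lambda\sqrt{L/K}\leq\varepsilon.
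\end{equation}
Then~\eqref{eq:value} gives $\Ex|\hat{E}-E|\leq2\varepsilon$.

Now let $k<d$, and let $J$ be an isometry with range $\mathcal{V}$. Apply Proposition~\ref{prop:stream} to the user who first trains and then measures each further system with $\bar{M}$. We may compute all probabilities as if each state $\sigma$ were replaced by $W\sigma W^{\dag}$, where $W\coloneqq UJ^{\dag}$. The maps $M\mapsto WMW^{\dag}$ from $\mathcal{M}_{d}$ to $\mathcal{M}_{k}$ and $M\mapsto W^{\dag}MW$ from $\mathcal{M}_{k}$ to $\mathcal{M}_{d}$ preserve the acceptance probabilities of corresponding states. Thus, for every $U$, the reduced instance has the same value $E$ and satisfies Assumption~\ref{assu:dual}. Apply the first paragraph for each $U$, set $M\coloneqq W^{\dag}\bar{M}W$, and average over $U$.

\section{Proof of Theorem~\ref{thm:lower} (lower bounds)}
\label{app:lower}

\subsection{Dependence on the dimension}
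\label{app:lower1}

We use the hard family from mixedness testing~\cite{OW}, together with an integration by parts in the spirit of the van Trees inequality~\cite{GL}. Let $Z$ be a Haar-random conjugate of a diagonal matrix with $k/2$ entries $+1$ and $k/2$ entries $-1$. For $0<\delta\leq1/2$, let $\rho_{Z}\coloneqq(I+\delta Z)/k$ and $\sigma\coloneqq I/k$. We claim that every $N$-copy protocol satisfies
\begin{equation}
\Ex_{Z}\Tr[(\rho_{Z}-\sigma)M_{\mathrm{eff}}]\leq\frac{\delta^{2}\sqrt{N}}{k}.\label{eq:key}
\end{equation}

Since $\sigma$ is fixed, the protocol can be simulated from the test system and $N$ copies of $\rho_{Z}$. It is thus described by an operator $0\leq X\leq I$ on registers $0,\ldots,N$ that does not depend on $Z$. The left-hand side of~\eqref{eq:key} equals $(\delta/k)\Tr[X\Xi]$, where $\Xi\coloneqq\Ex[Z\otimes\rho_{Z}^{\otimes N}]$. As $\Xi$ is traceless, $\Tr[X\Xi]\leq\Vert\Xi\Vert_{1}/2$. It therefore suffices to prove $\Vert\Xi\Vert_{1}\leq2\delta\sqrt{N}$.

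Let $\{P_{a}\}$ be an orthonormal basis of the Hermitian $k\times k$ matrices. Then $\sum_{a}P_{a}\otimes P_{a}=F$ and $\sum_{a}P_{a}BP_{a}=\Tr[B]I$ for every $B$. For a smooth function $f$, define $\partial_{a}f(Z)\coloneqq\frac{d}{d\theta}f(e^{i\theta P_{a}}Ze^{-i\theta P_{a}})|_{\theta=0}$. Haar invariance gives $\Ex\,\partial_{a}f=0$. From $\partial_{a}Z=i[P_{a},Z]$, $\Tr Z=0$, and $Z^{2}=I$, we compute
\begin{equation}
\sum_{a}\partial_{a}^{2}Z=-2kZ,\qquad\sum_{a}\partial_{a}Z\otimes\partial_{a}Z=2Y,\qquad Y\coloneqq F(I-Z\otimes Z).
\end{equation}
Apply $\Ex\,\partial_{a}f=0$ to $f=\partial_{a}Z\otimes\rho_{Z}^{\otimes N}$, and sum over $a$. Since $\partial_{a}\rho_{Z}=(\delta/k)\partial_{a}Z$, we obtain
\begin{equation}
\Xi=\frac{\delta}{k^{2}}\,\Ex\sum_{j=1}^{N}\Gamma_{j},\label{eq:parts}
\end{equation}
where $\Gamma_{j}$ is $Y$ on registers $0$ and $j$, tensored with $\rho_{Z}$ on each other register.

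Fix $Z$, and let $\Omega\coloneqq(I/k)\otimes\rho_{Z}^{\otimes N}$. Since $\Vert\Omega^{1/2}\Vert_{2}=1$, the Cauchy--Schwarz inequality gives
\begin{equation}
\Big\Vert\sum_{j}\Gamma_{j}\Big\Vert_{1}^{2}\leq\Big\Vert\Omega^{-1/2}\sum_{j}\Gamma_{j}\Big\Vert_{2}^{2}=\sum_{j,l}\Tr[\Gamma_{j}\Omega^{-1}\Gamma_{l}].
\end{equation}
The operator $Y$ is Hermitian, its partial trace is $\Tr_{2}Y=I-Z^{2}=0$, and $\Tr[Y^{2}]=2k^{2}$. For $j\neq l$, the summand equals $k\Tr[Y_{0j}Y_{0l}]=k\Tr[(\Tr_{2}Y)^{2}]=0$. For $j=l$, it equals $k\Tr[Y(I\otimes\rho_{Z}^{-1})Y]\leq4k^{4}$, because $\rho_{Z}^{-1}\leq2kI$. Thus $\Vert\sum_{j}\Gamma_{j}\Vert_{1}\leq2k^{2}\sqrt{N}$. With~\eqref{eq:parts} this gives $\Vert\Xi\Vert_{1}\leq2\delta\sqrt{N}$, and~\eqref{eq:key} follows.

For Part~1, take $\delta=8\varepsilon$. The instance $H=(\sigma-\rho_{Z})/2$ has $E=-\delta/4$. A successful protocol therefore has $\Tr[(\rho_{Z}-\sigma)M_{\mathrm{eff}}]\geq\delta/2-2\varepsilon=\delta/4$ for every $Z$. By~\eqref{eq:key}, $\sqrt{N}\geq k/(4\delta)=k/(32\varepsilon)$.

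For asymmetric testing at level $1/4$, take $\delta=16\varepsilon$ and $\rho_{i}=\rho_{Z}$ for all $i$. Let $M$ equal $1$ on the positive eigenspace of $Z$ and $h\coloneqq(1/2-\delta)/(1-\delta)\in[0,1/2]$ on the negative one. Then $\Tr[\rho_{Z}M]=3/4$ and $\Tr[(\rho_{Z}-\sigma)M]=\delta(1-h)/2\geq\delta/4$, so $\beta\leq3/4-\delta/4$. A successful protocol has $\Tr[(\rho_{Z}-\sigma)M_{\mathrm{eff}}]\geq\delta/4-2\varepsilon=\delta/8$. By~\eqref{eq:key}, $\sqrt{N}\geq k/(128\varepsilon)$.

\subsection{Dependence on the number of constraints}

We use a change of measure of the kind familiar from bandit problems~\cite{Auer}. In the basis $|0\rangle,|1\rangle,|2\rangle$, let $\sigma\coloneqq\operatorname{diag}(0,\frac{1}{2},\frac{1}{2})$ and $\rho\coloneqq\operatorname{diag}(\frac{1}{2},\frac{1}{4},\frac{1}{4})$. Put $\delta\coloneqq12\varepsilon\leq1/4$. For $j\in[c]$ and $s\in\{1,2\}$, the instance $(j,s)$ has $\rho_{i}=\rho$ for $i\neq j$, and
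\begin{equation}
\rho_{j}=\rho+\delta\left(|s\rangle\!\langle s|-|0\rangle\!\langle0|\right).
\end{equation}
The operator $|0\rangle\!\langle0|+|s\rangle\!\langle s|$ is feasible with cost $1/2$. For every $M$,
\begin{equation}
\Tr[\sigma M]+2\left(\tfrac{3}{4}-\Tr[\rho M]\right)=\tfrac{3}{2}-\langle0|M|0\rangle\geq\tfrac{1}{2}.
\end{equation}
Since $c\geq2$, some constraint involves $\rho$. Hence $E=1/2$, and Assumption~\ref{assu:dual} holds with $\Lambda=3$.

Write $m_{a}\coloneqq\langle a|M_{\mathrm{eff}}|a\rangle$. Success on the instance $(j,s)$ implies $m_{1}+m_{2}\leq1+2\varepsilon$ and
\begin{equation}
\tfrac{3}{4}-\varepsilon\leq\left(\tfrac{1}{2}-\delta\right)m_{0}+\tfrac{1}{4}(m_{1}+m_{2})+\delta m_{s}\leq\tfrac{3}{4}-\delta+\tfrac{\varepsilon}{2}+\delta m_{s}.
\end{equation}
Thus $m_{s}\geq7/8$ and $m_{3-s}\leq1/8+2\varepsilon\leq1/6$. Fix the test state to be $|1\rangle$. The protocol then accepts with probability at least $7/8$ on $(j,1)$ and at most $1/6$ on $(j,2)$.

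Now run the protocol on the reference instance in which every $\rho_{i}$ equals $\rho$. Some $\rho_{j}$ is requested at most $N/c$ times in expectation. For this $j$ and one value of $s$, the acceptance probabilities on the reference instance and on $(j,s)$ differ by more than $1/3$.

All states are diagonal, so each copy may be regarded as a random basis vector. Let $P$ and $P'$ be the joint laws of the requests, these basis vectors, and the output on the two instances. Given the past, the law of the protocol's next action is the same under both. Pinsker's inequality and the chain rule for the relative entropy $D$ therefore give
\begin{equation}
\frac{2}{9}\leq D(P\Vert P')\leq\frac{N}{c}\,D(\rho\Vert\rho_{j})\leq\frac{N}{c}\left(\frac{\delta^{2}}{1/2-\delta}+\frac{\delta^{2}}{1/4+\delta}\right)\leq\frac{8N\delta^{2}}{c},
\end{equation}
where the third step bounds $D$ by the $\chi^{2}$ divergence. Hence $N\geq c/(36\delta^{2})=c/(5184\,\varepsilon^{2})$.

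\section{Proof of Theorem~\ref{thm:swap} (swap-Hamiltonian measurement)}
\label{app:swap}

Let $\{|a\rangle\}$ be an orthonormal eigenbasis of $A$ with eigenvalues $\lambda_{a}$, and put $p_{a}\coloneqq\langle a|\widetilde{M}|a\rangle$. Then $\Tr[A\widetilde{M}]=\sum_{a}\lambda_{a}p_{a}$. It therefore suffices to study test states $|a\rangle$, whether or not the $\sigma_{x}$ commute.

Let $g$ be the outcome of measuring $G$ when the test state is $|a\rangle$, with the random labels included in its distribution. Write $s_{j}\coloneqq\sgn(\alpha_{x_{j}})$, so that $w\,\Ex[s_{j}\sigma_{x_{j}}]=A$. Given the labels, $F_{0j}$ has mean $\langle a|\sigma_{x_{j}}|a\rangle$. For $j\neq l$, the operator $F_{0j}F_{0l}+F_{0l}F_{0j}$ has mean $\langle a|(\sigma_{x_{j}}\sigma_{x_{l}}+\sigma_{x_{l}}\sigma_{x_{j}})|a\rangle$. Since $F_{0j}^{2}=I$ and the labels are independent,
\begin{equation}
\Ex g=\lambda_{a},\qquad\Ex g^{2}=\frac{w^{2}}{n}+\frac{n-1}{n}\lambda_{a}^{2}.
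\end{equation}
So $g$ has variance at most $w^{2}/n$.

Let $\ell$ be an independent standard logistic variable. It has mean zero and variance $\pi^{2}/3$, and $\Pr[x+T\ell<0]=(e^{x/T}+1)^{-1}$ for real $x$. Thus $p_{a}=\Pr[\xi<-\tau]$, where $\xi\coloneqq g+T\ell$ has mean $\lambda_{a}$ and variance at most $\kappa^{2}$. Cantelli's inequality states that, for $\theta>0$,
\begin{equation}
\max\left\{ \Pr[\xi\geq\lambda_{a}+\theta],\ \Pr[\xi\leq\lambda_{a}-\theta]\right\} \leq\frac{\kappa^{2}}{\kappa^{2}+\theta^{2}}.\label{eq:cantelli}
\end{equation}

For Part~1, the minimum of $\Tr[AM]$ is the sum of the negative eigenvalues of $A$. The left-hand side of~\eqref{eq:swap1} therefore equals
\begin{equation}
\sum_{\lambda_{a}>0}\lambda_{a}p_{a}+\sum_{\lambda_{a}<0}|\lambda_{a}|(1-p_{a}).
\end{equation}
Applying~\eqref{eq:cantelli} with $\theta=|\lambda_{a}|$ gives the first inequality. The second follows from $|\lambda|\kappa^{2}/(\kappa^{2}+\lambda^{2})\leq\min\{\kappa/2,|\lambda|\}$.

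For Part~2, apply~\eqref{eq:cantelli} with $\theta=\tau$. If $\lambda_{a}\geq0$, then $p_{a}\leq\kappa^{2}/\tau^{2}$. If $\lambda_{a}\leq-2\tau$, then $1-p_{a}\leq\kappa^{2}/\tau^{2}$. The remaining eigenvalues contribute nonpositive terms $\lambda_{a}p_{a}$. Since $\sum_{a}|\lambda_{a}|\leq w$,
\begin{equation}
\Tr[A\widetilde{M}]\leq\sum_{\lambda_{a}\leq-2\tau}\lambda_{a}+\frac{w\kappa^{2}}{\tau^{2}}.
\end{equation}
On the other hand, $\Tr[AM']=\sum_{a}\lambda_{a}\langle a|M'|a\rangle\geq\sum_{\lambda_{a}\leq-2\tau}\lambda_{a}-2\tau\Tr[M']$. Subtracting gives~\eqref{eq:swap2}.

\end{document}
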